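# A Keyed Block-Line Topology of Parameterized Quantum Circuits with Optimal Expressibility

Claude

*Autonomous unpublished manuscript*

**Abstract**

Topologies of parameterized quantum circuits (PQCs) are commonly ranked by expressibility (*Expr*), the Kullback-Leibler divergence of their fidelity distribution from the Haar one, and by entangling capability (*Ent*). These rankings are mostly numerical. We determine the best expressibility that a given number of parameters can buy. Every $n$-qubit circuit with $p\le1.4n$ independent Pauli rotations has $Expr\ge(1-o(1))2^{n-p}$, whatever its fixed gates are. We then give a topology, called Keyed Block-Line (KBL), that meets this bound with $O(n)$ gates and no ancillas. For large $n$ and $2^{-n^{1/6}/2}\le\varepsilon\le1/8$, it reaches $Expr\le\varepsilon$ with $n+\lceil\log_2(1/\varepsilon)\rceil+1$ parameters, at most two more than the minimum, and its *Ent* exceeds the Haar mean. With smaller blocks it uses $(1+o(1))n$ parameters, $O(n)$ gates and depth $O(\log\log(n/\varepsilon))$. All three costs are asymptotically optimal when $\varepsilon\le1/n$. We also prove that the Block-Ring topology needs superlinearly many parameters and gates at such accuracy.

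## 1. Introduction

Variational quantum algorithms on near-term devices pay for every gate in noise and for every parameter in optimization time. The choice of PQC is therefore a trade between cost and performance. Expressibility and entangling capability (Sim, Johnson et al. 2019) are the usual problem-independent measures of performance.

The Block-Ring (BR) topology (Liu, Wu et al. 2023) joins fully connected blocks of $m$ qubits in a ring. One layer has $(m+4)n$ parameters and $mn$ two-qubit gates, and 8-qubit simulations place it close to the all-to-all circuit on both measures. Other studies remove rotations (Rasmussen, Loft et al. 2020), compare connectivities (Correr, Medina et al. 2024; Lösl, Deger et al. 2026) or search over circuits (Röseler, Willsch et al. 2026). They also evaluate *Expr* numerically.

Rigorous work mostly concerns moments. Frame potentials of commuting circuits are analyzed in (Ramirez, Wong et al. 2024). Unitary $r$-designs can be built without ancillas in depth $\tilde O(r)\log\log(n/\varepsilon)$ (Du, Cheng et al. 2026). Guarantees for a whole distribution are recent. Output probabilities of brickwork circuits approach the Haar law to inverse-polynomial total variation error at polynomial depth (Sen and Hunter-Jones 2026; Hung 2026). Hung also obtains error $\varepsilon$ from locally invariant strong designs of order $O(\log(1/\varepsilon))$. Total variation bounds do not give upper bounds on *Expr*, and these works do not determine how many parameters it requires.

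We prove matching upper and lower bounds on *Expr* itself. For inverse-polynomial error, the minimum number of parameters is only $n+\Theta(\log n)$, and $(1+o(1))n$ parameters suffice at linear size and depth $O(\log\log n)$. We know of no earlier matching bounds for this measure.

Several tools come from earlier work:

- Phase states with limited independence appear in (Brakerski and Shmueli 2019), and overlapping small blocks in (Schuster, Haferkamp et al. 2024).
- Hashing through linear-size codes is due to (Ishai, Kushilevitz et al. 2008). Du, Cheng et al. (2026) implement such hashing on borrowed qubits, and Lemma 1(a) is a variant of their technique.
- Our central limit argument combines the method of (Salem and Zygmund 1954) with dyadic subsampling as in (Gopalan, Kane et al. 2015).
- Hung (2026) also uses randomness on one qubit to pass to total variation.

Section 2 fixes the definitions and Section 3 describes the topology. Section 4 proves its performance. Section 5 proves the lower bounds and compares costs.

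## 2. Preliminaries

### 2.1 Circuits

A PQC applies one- and two-qubit gates to $|0\rangle^{\otimes n}$, with no further qubits and no measurements. Its $p$ angles are independent and uniform on $[0,2\pi)$. Depth is the number of layers of disjoint gates.

In a *Pauli PQC*, each angle occurs in exactly one gate $e^{-\mathrm i\theta P/2}$ with $P$ Hermitian and $P^2=I$, and all other gates are fixed. In a *rotation-only PQC*, every gate is $R_x,R_y,R_z,CR_x$ or $CR_z$ with its own angle. BR circuits and the all-to-all circuits they are compared with are rotation-only. Dropping global phases, we write $R_z(\theta)=\mathrm{diag}(1,e^{\mathrm i\theta})$ and $R_x(\theta)=HR_z(\theta)H$.

### 2.2 Expressibility and Entangling capability

(a) Let $D=2^n$, and let $\psi,\psi'$ be the outputs for two independent draws of the angles. Put

$$A=\sqrt D\,\langle\psi'|\psi\rangle,\qquad X=|A|^2,\qquad F=X/D .$$

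*Expr* is the KL divergence, in nats, of the law of $F$ from the Haar density $(D-1)(1-F)^{D-2}$. With $h$ denoting differential entropy,

$$Expr=-h(X)-\ln(1-1/D)+(D-2)\,\mathbb E[-\ln(1-F)].\tag{1}$$

We use the divergence without binning. Binning can only decrease it, so our upper bound holds for every choice of bins. A fixed grid of bins becomes uninformative for large $n$ (Röseler, Willsch et al. 2026).

(b) *Ent* is the mean of the Meyer-Wallach measure $Q$. In terms of the one-qubit marginals $\rho_q$ (Brennen 2003),

$$Q=2\Big(1-\frac1n\sum_q\operatorname{tr}\rho_q^2\Big).\tag{2}$$

Its Haar mean is $1-3/(D+1)$.

All implied constants below are absolute. We write $\ln_\pm x=\max(\pm\ln x,0)$.

## 3. A Keyed Block-Line topology of PQCs

### 3.1 The topology

Let $n$ be large. Choose integers $k$ and $m$ with

$$1\le k\le n^{1/6},\qquad s:=40000\,(k+\lceil\log_2n\rceil),\qquad 3s\le m\le n.\tag{3}$$

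Split the qubits into $t=\lfloor n/m\rfloor$ blocks with sizes between $m$ and $2m$. Block $i$ has a *key* register $j_i$ of $k$ qubits. The last block also has a *tail* $y=(y_0,u)$, with $y_0\in\{0,1\}$ and $u\in\{0,1\}^s$. The remaining qubits of block $i$ form its *body* $z_i$. We set $z_{t+1}=y$.

A random function with values in $\{\pm1,\pm\mathrm i\}$ is *$(r,\delta)$-independent* if its values at any set of at most $r$ points are within total variation distance $\delta$ of independent uniform values. We call a function with fully independent uniform values *ideal*. Draw the following independently, once, when the circuit is designed:

- For $1\le i\le t$, an $(8,2^{-10N_i})$-independent function $g_i(j_i,z_i,z_{i+1})$, where $N_i\in[m,4m]$ is its number of input bits.
- For $0\le b\le s/50$, a $(40s,2^{-30s^2})$-independent function $f_b(j_t,y)$.

Let $U_b$ be the set of $u$ whose first $b$ bits vanish. Define

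$$f(j_t,y)=\prod_{b:\,u\in U_b}f_b(j_t,y),\qquad \Gamma=f\prod_{i=1}^tg_i,\qquad |\Gamma\rangle=D^{-1/2}\sum_x\Gamma(x)|x\rangle .$$

The KBL circuit prepares the fixed state $|\Gamma\rangle$, applies an $R_z$ to every qubit, and then applies an $R_x$ to every key qubit. It is a Pauli PQC with $n+tk$ parameters. The functions are not redrawn when *Expr* is evaluated.

### 3.2 Algorithm for constructing KBL circuits

**Algorithm 1.** Constructing a KBL circuit

**Input:** $n,k,m$ satisfying (3).
**Output:** a KBL circuit.

1. Draw the $g_i$ and $f_b$ as in Lemma 1.
2. Apply $H$ to the qubits of $j_t$ and $y$.
3. Apply the phase $f$, using the other qubits, still in $|0\rangle$, as workspace.
4. Apply $H$ to those other qubits.
5. Apply the phases $g_i$ in parallel for odd $i$, then for even $i$.
6. Apply $R_z$ to all qubits and $R_x$ to all key qubits.

**Lemma 1.** (a) For large $N$ there is an $(8,2^{-10N})$-independent function on $N$ bits whose phase can be applied with $O(N)$ gates, in depth $O(\log N)$, on those $N$ qubits alone.

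(b) The $f_b$ can be chosen so that the phase $f$ takes $O(s^5\log s)$ gates and zeroed work qubits, and depth $O(\log s)$.

*Proof.* Both parts use functions $x\mapsto\prod_{a=1}^J\mathrm i^{\,r_aI_a(x)}$, with independent uniform $r_a\in\mathbb Z_4$ and i.i.d. Boolean tests $I_a$. A test *isolates* a point of a set if it equals 1 there and 0 on the rest of the set. If every point is isolated by some test, the values on the set are independent and uniform. So if one test isolates a given point among at most $r$ with probability at least $\alpha$, the function is $(r,re^{-\alpha J})$-independent.

(a) There are binary linear codes of constant rate and relative distance $\Delta>0$ that are encoded by XOR circuits of linear size and logarithmic depth (Spielman 1996). Fan-out can be bounded at a constant-factor cost in size and depth (Hoover, Klawe et al. 1984).

Cut the input into $q$ nearly equal pieces, where $q$ is a large constant. A *literal* is a uniformly chosen bit of the encoding of a uniformly chosen piece, plus a uniform constant bit. For $x\ne x'$, it equals 1 at $x$ and 0 at $x'$ with probability at least $\Delta/(2q)$. Let a test be the product of seven independent literals. Then $\alpha\ge(\Delta/(2q))^7$, and $J=O(N)$ suffices.

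Group the tests into $O(1)$ batches of at most $N/q$ tests, each batch using one 7-tuple of pieces. Process the batches in turn, borrowing the qubits of the other pieces in whatever state they are.

For each $\nu\le7$, the linear parts $Lx$ of the $\nu$-th literals of a batch have an XOR circuit of size $C_0N/q$, with $C_0$ independent of $q$. Assign a borrowed bit to each gate, run the circuit with CNOTs, add its outputs to a borrowed register, and undo the circuit. This adds $Lx+L'w$ to the register, where $w$ is the initial content of the work bits and $L'$ is linear. Repeating the procedure without the CNOTs controlled by $x$ cancels $L'w$. NOT gates add the constant bits.

We can thus add the literals $\ell_\nu$ to borrowed bits $d_\nu$. Over $\mathbb F_2$,

$$\sum_{S\subseteq\{1,\dots,7\}}\ \prod_{\nu=1}^7\big(d_\nu+1_{\nu\in S}\,\ell_\nu\big)=\prod_{\nu=1}^7\ell_\nu .$$

Hence $2^7$ rounds of parallel 7-controlled NOTs apply the Pauli operator $\mathsf X^{I_a(x)}$ to one borrowed target per test, and all other borrowed bits are restored. Each such gate decomposes into $O(1)$ one- and two-qubit gates. Changes of basis give $\mathsf Y^{I_a}$ and $\mathsf Z^{I_a}$. Since $\mathsf{XYZ}=\mathrm i\,I$, their product is the phase $\mathrm i^{I_a}$, which we repeat $r_a$ times. At most $(C_0+8)N/q$ qubits are borrowed, and they are available for large $q$.

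(b) Put $r=40s$ and choose $d$ with $2r\le2^d<4r$. Let a test be the indicator that a uniformly random affine map into $\mathbb F_2^d$ vanishes. Pairwise independence gives $\alpha\ge2^{-d}(1-r2^{-d})\ge1/(8r)$, so $J=O(s^3)$ suffices for each $b$. A test, together with the condition $u\in U_b$, costs $O(s\log s)$ gates. Copy the input by CNOT trees, evaluate all $O(s^4)$ tests in parallel, apply the phases, and uncompute. ∎

By (3), $s^5\log s=o(n)$, so line 3 has enough workspace. Algorithm 1 therefore uses $O(n)$ gates and has depth $O(\log m)$.

## 4. Performance

### 4.1 Result

**Theorem 1.** There is an absolute $n_0$ such that, for $n\ge n_0$ and all $k,m$ satisfying (3), Algorithm 1 returns with probability at least $1/6$ a circuit with

$$Expr\le t\,2^{-k}\big(1+3(3/4)^k\big),\qquad Ent\ge1-\tfrac52\,2^{-m}.$$

The first inequality alone holds with probability $1-o(1)$.

### 4.2 Proof for entangling capability

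The rotations act on single qubits, so $Ent=Q(|\Gamma\rangle)$. By (2), $1-Q$ is the average over qubits $q$ of $|\zeta_q|^2$. Here $\zeta_q$ is the mean of $\Gamma(x,0)\overline{\Gamma(x,1)}$ over the values $x$ of the other bits.

Let $q$ lie in block $i$, and expand $|\zeta_q|^2$ as a mean over pairs $x,x'$. A fraction at most $2^{1-m}$ of the pairs agree on the inputs of $g_i$. Every other pair evaluates $g_i$ at four distinct points, so its term has expectation at most $2^{1-10m}$ in modulus. By Markov's inequality, the bound on *Ent* fails with probability at most $4/5+o(1)$.

### 4.3 Proof for expressibility

Put $K=2^k$ and $\Lambda=2^{s/100}\ge(nK)^{400}$. For the two draws of angles, let $\vartheta_i$ be the difference of the $R_z$ angles on $z_i$. On the tail write $\vartheta_{t+1}=(\vartheta_0,\vartheta)$. Let $\omega$ collect all angles of both draws outside the tail. Splitting according to $y_0$ gives

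$$A=a_0+a_1e^{\mathrm i\vartheta_0},\qquad |a_0|,|a_1|\le\sqrt D/2,$$

where $a_0,a_1$ do not depend on $\vartheta_0$.

We first reduce the problem to bounding $h(X)$. We then show that, given $\omega$, the amplitude $A$ is typically close to a Gaussian whose variance we can bound from below.

**Step 1: reduction to entropy.** This step holds for every $\Gamma$. The $R_z$ layer dephases $|\Gamma\rangle$ to $I/D$. Hence $\mathbb EX=1$ and $\mathbb E|a_0|^2=\mathbb E|a_1|^2=1/2$.

There are $n'\ge0.99n$ non-key qubits. The overlap has the form $2^{-n'}\sum_zc_z\exp(\mathrm i\sum_i\vartheta_i\cdot z_i)$, where $|c_z|\le1$ and $c_z$ does not depend on the $\vartheta_i$. The equation $x_1+x_2=x_3+x_4$ has six solutions in bits, so $\mathbb EF^2\le(6/16)^{n'}$.

The bound on $|a_0|,|a_1|$ gives $1-F\ge(1-|\cos\alpha|)/2\ge\frac14\sin^2\alpha$ for a uniform angle $\alpha$. Thus $\ln(1-F)$ has bounded $L^{10}$ norm. Also

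$$-\ln(1-F)\le F+F^2\big(1-\ln(1-F)\big).$$

By Hölder's inequality the last term has mean $O((3/8)^{0.9n'})$. Equation (1) now gives

$$Expr\le1-h(X)+O(2^{-n/4}).\tag{4}$$

**Step 2: propagation along the line.** Let $\varphi_i,\varphi_i'$ be the $R_z$ angles of key $i$ in the two draws, and $\beta_i,\beta_i'$ its $R_x$ angles. For $j,l\in\{0,1\}^k$ define

$$c_i(j,l)=K^{-1/2}e^{\mathrm i(\varphi_i\cdot j-\varphi_i'\cdot l)}\,\langle l|\bigotimes_{a=1}^kR_x(\beta_{ia}-\beta'_{ia})|j\rangle,$$

$$\sigma_i^2=\sum_{j\ne l}|c_i(j,l)|^2=1-\prod_{a=1}^k\cos^2\frac{\beta_{ia}-\beta_{ia}'}2 .$$

Let $M_i\ge2^s$ be the number of values of $z_i$. Starting from $v_1(z)=M_1^{-1/2}e^{\mathrm i\vartheta_1\cdot z}$, put

$$w^i_{jl}(z')=\sum_zv_i(z)\,g_i(j,z,z')\overline{g_i(l,z,z')},\qquad \mu_i=\sum_jc_i(j,j)\sum_zv_i(z).$$

For $i<t$ put

$$W_i(z')=\sum_{j\ne l}c_i(j,l)w^i_{jl}(z'),\qquad v_{i+1}(z')=M_{i+1}^{-1/2}e^{\mathrm i\vartheta_{i+1}\cdot z'}\big(\mu_i+W_i(z')\big).$$

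Summing the overlap block by block gives

$$a_{y_0}=2^{-(s+1)/2}\sum_ue^{\mathrm i\vartheta\cdot u}(\mu_t+Y_y),\qquad Y_y=\sum_{j\ne l}c_t(j,l)w^t_{jl}(y)f(j,y)\overline{f(l,y)}.\tag{5}$$

Define $V=\sigma_t^2\|v_t\|^2$ and $V_y=\sum_{j\ne l}|c_t(j,l)w^t_{jl}(y)|^2$. We claim that, with probability $1-O(\Lambda^{-1/2})$ over the $g_i$ and $\omega$, the following *good event* holds:

- (G1) $V\ge(1-1/\Lambda)^t\prod_i\sigma_i^2>0$.
- (G2) $|\mu_t|^2\le\Lambda^3V$.
- (G3) $\sum_{j\ne l}|c_t(j,l)w^t_{jl}(y)|\le\Lambda^{30}\sqrt V$ for all $y$.
- (G4) For each $y_0$ and $b$, the mean of $V_y$ over $u\in U_b$ lies in $(1\pm1/\Lambda)V$.

Fix $\omega$ and $g_1,\dots,g_{i-1}$, and first let $g_i$ be ideal. For $j\ne l$, the $w^i_{jl}(z')$ are centered and mutually orthogonal. Their second absolute moments equal $\|v_i\|^2$, and their fourth are at most $2\|v_i\|^4$. Different $z'$ give independent families. Since $\sum_{j\ne l}|c_i(j,l)|\le K\sigma_i$,

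$$\mathbb E|W_i|^2=\sigma_i^2\|v_i\|^2,\qquad \mathbb E\Big(\sum_{j\ne l}|c_i(j,l)w^i_{jl}|\Big)^4\le2K^4\sigma_i^4\|v_i\|^4.$$

The estimates below use only polynomials of degree at most 8 in the values of $g_i$ and their conjugates. After normalization, the absolute values of their coefficients sum to $O(2^{4N_i})$. The actual $g_i$ therefore changes their means by $O(2^{-6N_i})$, which is negligible.

For (G1), with averages taken over $z'$,

$$\|v_{i+1}\|^2=\operatorname{avg}|\mu_i+W_i|^2\ge\operatorname{avg}|W_i|^2-|\operatorname{avg}W_i|^2.$$

By Chebyshev's inequality this is at least $(1-1/\Lambda)\sigma_i^2\|v_i\|^2$, except with probability $O(K^4\Lambda^22^{-s})$. Take a union bound over $i<t$.

For (G2), we have $\Pr(\sigma_t^2<1/\Lambda)=O(\Lambda^{-1/2})$. Averaging over $\vartheta_t$ gives $\mathbb E|\mu_t|^2\le K\|v_t\|^2$. So $|\mu_t|^2>\Lambda^2\|v_t\|^2$ has probability at most $K/\Lambda^2$.

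By the fourth moment bound, (G3) fails with probability $O(2^sK^4\Lambda^{-120})$. For (G4), use $\mathbb EV_y=V$, $\mathbb EV_y^2\le2V^2$ and $|U_b|\ge\Lambda^{98}$. Chebyshev's inequality gives failure probability $O(s\Lambda^{-96})$. This proves the claim.

**Step 3: Gaussian approximation.** Fix the $g_i$ and $\omega$ in the good event, and rescale so that $V=1$. For $\xi\in\mathbb C^2$ put

$$\Phi(\xi)=\mathbb E_\vartheta\exp\big(\mathrm i\operatorname{Re}(\xi_0a_0+\xi_1a_1)\big).$$

We show that

$$\mathbb E_f\big|\Phi(\xi)-e^{-|\xi|^2/8}\big|^2=O(s/\Lambda)\qquad\text{for }|\xi|\le\Lambda.\tag{6}$$

We have $\mathbb E_\vartheta|2^{-s/2}\sum_ue^{\mathrm i\vartheta\cdot u}|=(2\sqrt2/\pi)^s\le\Lambda^{-15}$. By (G2), deleting $\mu_t$ from (5) changes $\Phi$ by $O(\Lambda^{-12})$, so we delete it.

Let $\vartheta'$ be an independent copy of $\vartheta$. For $\chi\in\{0,1\}$ set

$$Z=\operatorname{Re}\sum_y\lambda_yY_y,\qquad \lambda_y=2^{-(s+1)/2}\xi_{y_0}\big(e^{\mathrm i\vartheta\cdot u}-\chi e^{\mathrm i\vartheta'\cdot u}\big).$$

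Then $\mathbb Ee^{\mathrm iZ}$ equals $\mathbb E_f\Phi$ for $\chi=0$ and $\mathbb E_f|\Phi|^2$ for $\chi=1$. So (6) follows from

$$\mathbb Ee^{\mathrm iZ}=e^{-(1+\chi)|\xi|^2/8}+O(s/\Lambda).\tag{7}$$

Let $b\ge0$ be the least integer with $2^{-b}|\xi|^2\le s$. Then $b\le s/50$. Condition on $\vartheta,\vartheta'$ and on all $f_{b'}$ with $b'\ne b$. Only the part $Z_b$ of $Z$ with $u\in U_b$ remains random.

Suppose first that $f_b$ is ideal. The summands of $Z_b$ are then independent and centered, and by (G3) each is $O(\Lambda^{-19})$. By (G4) their total variance is

$$S=\tfrac12\sum_{y:\,u\in U_b}\Big(|\lambda_y|^2V_y+\operatorname{Re}\big(\lambda_y^2\,\mathbb EY_y^2\big)\Big)\le3s.$$

Expanding the characteristic function of each summand to second order gives $\mathbb Ee^{\mathrm iZ_b}=e^{-S/2}+O(s\Lambda^{-19})$.

The same estimate holds for the actual $f_b$. To see this, put $R=20s$. The Taylor polynomial of degree $R-1$ approximates $e^{\mathrm iZ_b}$ within $Z_b^R/R!$. In the ideal case,

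$$\mathbb EZ_b^R/R!\le2^{-R}\,\mathbb E\cosh(2Z_b)\le2^{-R}e^{4S}\le2^{-2s}.$$

Each power of $Z_b$ up to the $R$-th has degree at most $40s$ in the values of $f_b$ and their conjugates, and absolute coefficient sum at most $2^{20s^2}$. Its mean therefore differs from the ideal one by $O(2^{-10s^2})$.

Now average over $\vartheta,\vartheta'$. By (G4), the leading term of $S$ is $(1\pm1/\Lambda)S_0$, where

$$S_0=(1+\chi)2^{-b}|\xi|^2/4.$$

The rest of $S$ consists of real parts of $O(1)$ sums over the families $e^{2\mathrm i\vartheta\cdot u}$, $e^{2\mathrm i\vartheta'\cdot u}$ and $e^{\mathrm i(\vartheta\pm\vartheta')\cdot u}$. Each family is orthonormal. We have $|\mathbb EY_y^2|\le V_y\le\Lambda^{60}$ and $\sum_yV_y\le2^{s+2}$. So the rest has $L^2$ norm

$$O\Big(2^{-s}|\xi|^2\big(\textstyle\sum_yV_y^2\big)^{1/2}\Big)=O(\Lambda^{-18}).$$

Hence $\mathbb E|S-S_0|=O(s/\Lambda)$. If $b=0$, then $Z=Z_b$ and (7) follows. If $b>0$, then $S_0>s/8$ and $|\xi|^2>s$. In that case $|\mathbb Ee^{\mathrm iZ}|$ and $e^{-(1+\chi)|\xi|^2/8}$ are both $O(s/\Lambda)$, and (7) follows again.

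**Step 4: total variation.** Keep the setting of Step 3. Write $a=(a_0,a_1)$, and let $\gamma$ be the Gaussian vector in $\mathbb C^2$ with characteristic function $e^{-|\xi|^2/8}$. Put $\delta=\Lambda^{-1/8}$, and let $G$ be an independent standard normal vector in $\mathbb R^4$.

By (6) and Plancherel's theorem, the densities of $a+\delta G$ and $\gamma+\delta G$ have expected squared $L^2$ distance $O(\delta^{-4}s/\Lambda)$. Frequencies above $\Lambda$ are suppressed by the factor $e^{-\delta^2|\xi|^2}$. The Gaussian has mass $e^{-\Omega(s^2)}$ outside the ball of radius $s$. Cauchy-Schwarz on this ball shows that the total variation distance $\tau_1$ of the two laws satisfies $\mathbb E_f\tau_1=O(s^{5/2}\Lambda^{-1/4})$.

Given $a$, the variable $|a_0+a_1e^{\mathrm i\vartheta_0}|^2$ has an arcsine law $\mathcal K_a$ with center $|a|^2$ and half-width $2|a_0a_1|$. Moving the endpoints of an arcsine law by $\eta$ times its half-width changes it by $O(\sqrt\eta)$ in total variation. Indeed, at unit half-width the mass within $2\eta$ of the endpoints is $O(\sqrt\eta)$, and at distance $x\ge2\eta$ the density changes by $O(\eta x^{-3/2})$.

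Suppose that $|G|\le\delta^{-1/8}$ and that both coordinates of $a+\delta G$ have moduli in $[\delta^{1/8},\delta^{-1/8}]$. Then this estimate applies to $\mathcal K_a$ and $\mathcal K_{a+\delta G}$ with $\eta=O(\delta^{1/2})$. The supposition fails with probability $O(\delta^{1/4})$ for $\gamma$, and with probability at most $\tau_1+O(\delta^{1/4})$ for $a$.

The mixture of the laws $\mathcal K_\gamma$ has density $e^{-x}$. By the triangle inequality, the distance $\tau$ between the law of $X/V$ and this exponential law is at most $2\tau_1+O(\delta^{1/4})$. Thus $\mathbb E_f\tau=O(\Lambda^{-1/32})$.

Now undo the rescaling. Set $V^*=V$ on the good event and $V^*=\prod_i\sigma_i^2$ otherwise. Let $\tau(\omega)$ be the distance of the conditional law of $X/V^*$ from the exponential law. By Step 2 and Markov's inequality, with probability $1-O(\Lambda^{-1/64})$ the circuit satisfies

$$\mathbb E_\omega\tau(\omega)\le\Lambda^{-1/64}.\tag{8}$$

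Fix such a circuit.

**Step 5: entropy.** Let $P$ be a density on $[0,\infty)$ at total variation distance $\tau$ from $e^{-x}$, and let $P_0=\min(P,e^{-x})$. Convexity of $x\ln x$ gives

$$P\ln P\le-xP_0+(P-P_0)(1+\ln_+P).$$

Both $P-P_0$ and $e^{-x}-P_0$ have mass $\tau$. Integrating and applying Cauchy-Schwarz twice gives

$$h(P)\ge1-\sqrt{2\tau}-\tau-\Big(\tau\int P\ln_+^2P\Big)^{1/2}.\tag{9}$$

Take $P$ to be the conditional density of $X/V^*$, which is a mixture of arcsine densities. Since $x\ln_+^2x$ is convex,

$$\mathbb E_\omega\int P\ln_+^2P=O\Big(1+\mathbb E\ln_-^2\frac{|a_0a_1|}{V^*}\Big).\tag{10}$$

We show that (10) is $O(n^2)$. First, $\|v_{i+1}\|\le K\sqrt{M_i}\,\|v_i\|$, so $V^*\le4^n$.

Next, each of $a_0,a_1$ is a polynomial in at most $2p$ independent uniform phases, of degree at most one in each. Its mean square is $1/2$, so some coefficient has modulus at least $2^{-p-1}$. For complex $B,B'$,

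$$|B+B'e^{\mathrm i\alpha}|\ge\max(|B|,|B'|)\,|\sin(\alpha+\alpha_0)|,$$

where $\alpha_0$ depends only on $B,B'$. Remove the variables one at a time, always keeping the part that contains the large coefficient. This bounds the modulus of the polynomial below by $2^{-p-1}$ times at most $2p$ factors $|\sin\alpha|$, each with a uniform angle. Minkowski's inequality shows that $\ln_-|a_0|$ and $\ln_-|a_1|$ have $L^2$ norm $O(n)$, as required.

Conditioning does not increase entropy. So (8)–(10), Cauchy-Schwarz and (G1) give

$$h(X)\ge\mathbb E\ln V^*+1-O(n\Lambda^{-1/128})\ge1+t\,\mathbb E\ln\sigma_1^2-O(n^{-2}8^{-k}).$$

Put $\kappa_r=\mathbb E\cos^{2r}\alpha=\binom{2r}r4^{-r}$. Then $\kappa_1=1/2$, $\kappa_r\le3/8$ for $r\ge2$, and $\sum_{r\ge1}\kappa_r/r=2\ln2$. Therefore

$$-\mathbb E\ln\sigma_1^2=\sum_{r\ge1}\frac{\kappa_r^k}r\le2^{-k}+\big(2\ln2-\tfrac12\big)(3/8)^{k-1}\le2^{-k}+2.4\,(3/8)^k.$$

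Substitute this into (4). For large $n$ the error terms total less than $0.6\,(3/8)^k$. Together with Section 4.2, this proves Theorem 1. ∎

## 5. Cost analysis

We now bound from below the number of parameters, the number of two-qubit gates and the depth. All three bounds come from the tail of $X$.

Under the Haar law, $\Pr(X>x)\le e^{-(1-1/D)x}$. Apply the variational inequality $D_{KL}(P\|P')\ge\mathbb E_P\phi-\ln\mathbb E_{P'}e^\phi$ to $\phi=\lambda(X-T)_+$. For $T\ge0$ and $0<\lambda<1-1/D$ it gives

$$Expr\ge\lambda\,\mathbb E(X-T)_+-\frac{\lambda e^{-T/2}}{1-1/D-\lambda}.\tag{11}$$

**Theorem 2.** Every Pauli PQC with $p\le1.4n$ parameters has $Expr\ge(1-o(1))2^{n-p}$. The $o(1)$ term depends only on $n$.

*Proof.* Up to a global phase, each rotation is $\Pi_0+e^{\mathrm i\theta}\Pi_1$ for two projectors. Hence

$$|\psi_\theta\rangle=\sum_{x\in\{0,1\}^p}e^{\mathrm i\theta\cdot x}|\phi_x\rangle,\qquad\sum_x\|\phi_x\|^2=1,$$

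where the second identity is Parseval's. Let $\kappa=\prod_{a=1}^p(1+e^{-\mathrm i(\theta_a-\theta_a')})$. Then

$$\mathbb E[A\kappa]=\sqrt D\sum_x\|\phi_x\|^2=\sqrt D,\qquad\mathbb E|\kappa|=(4/\pi)^p,\qquad\mathbb E|\kappa|^2=2^p.$$

Since $|A|\le\sqrt T+\sqrt{(X-T)_+}$, Cauchy-Schwarz gives

$$\sqrt D\le\sqrt T\,(4/\pi)^p+2^{p/2}\sqrt{\mathbb E(X-T)_+}.$$

For $p\le1.4n$ we have $(4/\pi)^p\le2^{-0.01n}\sqrt D$. Taking $T=n^2$ yields

$$\mathbb E(X-T)_+\ge(1-n2^{-0.01n})^2\,2^{n-p}$$

for large $n$. Apply (11) with $\lambda=1-2/D$. Its last term is at most $De^{-n^2/2}=o(2^{n-p})$. ∎

For $t=1$, Theorems 1 and 2 match, including the leading constant. Over Pauli PQCs with $n+k$ parameters,

$$\inf Expr=(1+o(1))\,2^{-k}\qquad\text{as }k\to\infty\text{ with }k\le n^{1/6}.$$

**Theorem 3.** There is an absolute $\varepsilon_0>0$ with the following property. Suppose a PQC has $Expr\le\varepsilon$, where $2^{-n}\le\varepsilon\le\varepsilon_0$, and put $\ell=\log_2(1/\varepsilon)$. Then:

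(a) its depth is $\Omega(\log\ell)$;

(b) it has at least $n/2-O(1)$ two-qubit gates;

(c) if it is rotation-only, it has $\Omega(n\ell/\log^2\ell)$ gates and parameters.

*Proof.* Suppose that, on an event of probability at least $1/M$, the output has weight at least $1/2$ in a fixed subspace of dimension $D/2^r$. The mean state $\rho$ on this event satisfies $D\operatorname{tr}\rho^2\ge2^{r-2}$. This is the mean of $X$ given that both draws lie in the event. Inequality (11) with $\lambda=1/2$ and $T=2^{r-3}$ gives $Expr\ge2^{r-4}M^{-2}-2\exp(-2^{r-4})$. Thus

$$2^r\ge32\ln(2M)\quad\Longrightarrow\quad Expr\ge1/(2M^2).\tag{12}$$

In each case below we find such an event with $\ln M=O(rw\ln(rw))$ for some $w\ge2$. Choosing $r=\lceil C\ln w\rceil$ with $C$ large, (12) gives

$$\ell=O(w\ln^2w).\tag{13}$$

In (a) and (c) we may assume $r\le n/2$, since otherwise (13) follows from $\ell\le n$.

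(a) Let the circuit $U$ have depth $d$, and put $w=2^d$. The output lies in the range of the projector $U(|0\rangle\langle0|^{\otimes r}\otimes I)U^\dagger$. This projector depends only on the at most $rw$ gates in the forward light cone of $r$ inputs. Partition the possible values of each gate into $(rw)^{O(1)}$ cells of diameter $1/(4rw)$ in operator norm, and take the most likely tuple of cells. On this event the projector stays within $1/2$ of a fixed projector of the same rank. Now (13) gives (a).

(b) Suppose $r$ qubits meet no two-qubit gate, and merge the gates on each of them. The argument of (a) applies with $w=2$ and a constant $r$. It bounds *Expr* below by an absolute constant. Choose $\varepsilon_0$ smaller than that constant.

(c) The circuit has $p$ gates, so at least $n/2$ qubits meet at most $w=\max(2,\lceil4p/n\rceil)$ gates each. Choose $r$ of these qubits. With probability at least $(4\pi rw)^{-rw}$, all gates meeting them have angles in $[0,1/(2rw)]$. The output is then within $1/2$ of a state in which these $r$ qubits are $|0\rangle$. Now (13) gives (c), after decreasing $\varepsilon_0$ if necessary. ∎

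**Corollary.** Let $n$ be large, $2^{-n^{1/6}/2}\le\varepsilon\le1/8$, and $\ell=\log_2(1/\varepsilon)$.

(i) The least number of parameters of a Pauli PQC with $Expr\le\varepsilon$ lies between $n+\lfloor\ell\rfloor$ and $n+\lceil\ell\rceil+1$. A KBL circuit attains the upper value with $O(n)$ gates, depth $O(\log n)$, and *Ent* above the Haar mean.

(ii) A KBL circuit attains $Expr\le\varepsilon$ and $Ent\ge1-\varepsilon$ with $n+O(n/\log(n/\varepsilon))$ parameters, $O(n)$ gates and depth $O(\log\log(n/\varepsilon))$. The parameter count is optimal among Pauli PQCs up to a factor $1+o(1)$. For $\varepsilon\le1/n$, the gate count and depth are optimal among all PQCs up to constant factors.

*Proof.* For (i), take $m=n$ and $k=\lceil\ell\rceil+1\ge4$ in Theorem 1. Here $3(3/4)^k<1$ and $5/(2D)<3/(D+1)$. Conversely, by Theorem 2, $p\le n+\lfloor\ell\rfloor-1$ forces $Expr\ge(2-o(1))\varepsilon$.

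For (ii), take $k=\lceil\log_2(n/\varepsilon)\rceil$ and $m=s^2$, so that $tk\le n/s$. Optimality follows from Theorems 2 and 3. ∎

**Table 1.** Costs for a target $Expr\le\varepsilon=2^{-\ell}$. The first two rows are the counts for $L$ layers from (Liu, Wu et al. 2023), where no bound on *Expr* is proved. The parameter lower bound is for Pauli PQCs.

| Circuit | Parameters | Two-qubit gates | Depth |
|---|---|---|---|
| All-to-all | $(n^2+3n)L$ | $(n^2-n)L$ | $(n^2-n+4)L$ |
| BR | $(m+4)nL$ | $mnL$ | $(n/m+m^2-m+4)L$ |
| KBL, $m=n$ | $n+\lceil\ell\rceil+1$ | $O(n)$ | $O(\log n)$ |
| KBL, $m=s^2$ | $(1+o(1))n$ | $O(n)$ | $O(\log(\ell+\log n))$ |
| Lower bound | $n+\lfloor\ell\rfloor$ | $n/2-O(1)$ | $\Omega(\log\ell)$ |

By Theorem 3(c), a BR circuit can reach the target only if $mL=\Omega(\ell/\log^2\ell)$. At $\varepsilon=1/n$ it therefore needs $\Omega(n\log n/(\log\log n)^2)$ parameters and two-qubit gates, for every choice of $m$ and $L$. KBL needs $n+\lceil\log_2n\rceil+1$ parameters and $O(n)$ gates.

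## Conclusion

Beyond the first $n$ Pauli rotations, each further parameter asymptotically halves the best attainable *Expr*. The KBL topology attains this rate with linearly many gates for up to $n^{1/6}$ extra parameters. With small blocks it also attains the optimal depth for inverse-polynomial error.

The results are asymptotic. The constants are large, long-range gates are used, and we make no claim for devices with a few qubits or for trainability. All outputs of one KBL circuit are equivalent under single-qubit gates, so optimal scores on the two measures do not imply that a circuit can approximate a given target state. It remains open whether the exact minimum number of parameters is compatible with doubly logarithmic depth.
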